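\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{On Schemes that Accept All Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a scheme accepts every finite order Markov chain with probability tending to one, then it also accepts, with probability tending to one along the whole sequence of sample sizes, a single ergodic process which is not finitarily Markovian. We determine the isomorphism classes in which such a process can always be found. They are the products of Bernoulli shifts with finite rotations or odometers.
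\end{abstract}

\section{Introduction and Statement of Results}

A {\it scheme} is a sequence of functions $g_n:\{0,1\}^n\to\{YES,NO\}$. We identify a stationary binary process $\{X_n\}_{n=-\infty}^{\infty}$ with its law $\mu$, write $X_m^n=(X_m,\dots,X_n)$, and put
$$
e_n(\mu)=\mu(g_n(X_1^n)=NO).
$$
The scheme {\it accepts} $\mu$ if $e_n(\mu)\to0$, and {\it rejects} $\mu$ if $e_n(\mu)\to1$. It classifies a family of ergodic processes in probability if it accepts the members of the family and rejects all other ergodic processes. By a {\it chain} we always mean a stationary ergodic binary Markov chain of some finite order.

Chains of a given order can be classified, but Bailey (1976) showed that the mixing chains of all orders together cannot. Other impossibility theorems are due to Ornstein and Weiss (1990, 2007), Gutman and Hochman (2008), Ryabko (2010) and Yao (2026b). General conditions for the existence of tests are given by Nobel (2006) and Ryabko (2012). Yao (2026a) showed that testing in probability and testing almost surely are different problems. Our starting point is a theorem of Morvai and Weiss (2005a) about the following class.

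\bigskip\noindent
{\bf Definition:} A word $w$ with $\mu(w)>0$ is a {\it memory word} if $\mu(uw1)/\mu(uw)=\mu(w1)/\mu(w)$ for every word $u$ with $\mu(uw)>0$. An ergodic process is {\it finitarily Markovian} if almost every past $X_{-\infty}^0$ ends with a memory word.

\bigskip\noindent
Morvai and Weiss make two assumptions on a scheme:
\begin{itemize}
\item[(A)] it accepts all chains;
\item[(B)] it rejects all ergodic processes which are not finitarily Markovian.
\end{itemize}
From these they construct an ergodic process with $\limsup e_n=1$ and $\liminf e_n=0$. Hence neither the chains nor the finitarily Markovian processes can be classified.

Their construction, like the other impossibility proofs for Markov chains known to us, controls the answer only along a sparse sequence of sample sizes. It leaves room for a scheme which accepts the chains and no other process. We show that there is no such scheme. Assumption (A) alone forces the wrong answer at {\it all} large sample sizes, for a process which has no memory word. We also find exactly which dynamics can be prescribed for this process.

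\bigskip\noindent
{\bf Definition:} Let $\Gamma$ be a group of roots of unity and let $Q=\{q\ge1:e^{2\pi i/q}\in\Gamma\}$. Denote by $\cM_\Gamma$ the set of chains whose period lies in $Q$, and by $K_\Gamma$ the ergodic rotation with discrete spectrum $\Gamma$. Denote by $B_h$ the Bernoulli shift with entropy $h$ bits, where $B_0$ is the one point system.

\bigskip\noindent
Thus $K_\Gamma$ is a finite cycle if $\Gamma$ is finite, and an odometer otherwise. For $\Gamma=\{1\}$ the set $\cM_\Gamma$ consists of the mixing chains. For the group of all roots of unity it consists of all chains.

\begin{theorem}\label{main}
Let $0\le h<1$, and let $\Gamma$ be a group of roots of unity, infinite if $h=0$. Suppose that a scheme satisfies $\limsup_n e_n(\nu)\le\alpha$ for every $\nu\in\cM_\Gamma$. Then there is a stationary ergodic binary process $\mu$ such that
\begin{itemize}
\item[(a)] $\limsup_n e_n(\mu)\le\alpha$;
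\item[(b)] every word has positive probability and no word is a memory word;
\item[(c)] $\mu$ is isomorphic to $B_h\times K_\Gamma$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
If a scheme accepts all mixing chains, then for each $0<h<1$ there is a process isomorphic to $B_h$, and not finitarily Markovian, for which
$$
\lim_{n\to\infty}P(g_n(X_1^n)=YES)=1.
$$
In particular, no scheme satisfies both (A) and (B).
\end{corollary}

\begin{remark}
In statistical terms, a test of the Markov property with pointwise asymptotic level $\alpha$ has asymptotic power at most $\alpha$ against some fixed alternative. The proof uses only that the $e_n$ are continuous affine functions with values in $[0,1]$. For countably many schemes we may therefore apply it to $\sum_k2^{-k}e_n^{(k)}$. So one process as in Corollary~\ref{cor1} is accepted by every computable scheme which accepts the mixing chains.
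\end{remark}

The list of systems in Theorem~\ref{main} cannot be enlarged.

\begin{theorem}\label{converse}
Let $\zeta$ be an ergodic binary process which is not isomorphic to $B_h\times K_{\Gamma'}$ for any $h\ge0$ and any subgroup $\Gamma'$ of $\Gamma$. Then there is a scheme which says $YES$ eventually almost surely for every chain in $\cM_\Gamma$, and $NO$ eventually almost surely for every ergodic binary process having $\zeta$ as a factor.
\end{theorem}

Periodic processes and fair coin tossing are isomorphic only to binary processes which are chains. For all other processes the two theorems give a complete answer.

\begin{corollary}
Let $\zeta$ be an ergodic binary process which is neither periodic nor fair coin tossing. The following are equivalent.
\begin{itemize}
\item[(i)] $\zeta$ is isomorphic to some $B_h\times K_\Gamma$.
\item[(ii)] Every scheme which accepts all chains accepts a process which is isomorphic to $\zeta$ and is not finitarily Markovian.
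\item[(iii)] No scheme accepts all chains and rejects all processes isomorphic to $\zeta$.
\end{itemize}
The same holds with mixing chains in (ii) and (iii), and $B_h$ alone in (i).
\end{corollary}

\begin{example}
Every scheme satisfying (A) accepts a process isomorphic to the dyadic odometer. On the other hand, for a given irrational rotation there is a scheme satisfying (A) which rejects every process isomorphic to that rotation.
\end{example}

Each of (A) and (B) also forces a complete failure inside the finitarily Markovian class.

\begin{theorem}\label{fm}
\begin{itemize}
\item[(a)] A scheme satisfying (A) accepts some finitarily Markovian process which is not a chain.
\item[(b)] A scheme satisfying (B) rejects some finitarily Markovian process which is not a chain. Moreover, for each $\epsilon>0$ there is a chain $\nu$ with $\liminf_n e_n(\nu)\ge1-\epsilon$.
\end{itemize}
\end{theorem}

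Our last theorem rules out three natural strengthenings. Convergence in Corollary~\ref{cor1} cannot be made almost sure, the process there cannot be made $\alpha$-mixing (strongly mixing in the sense of Rosenblatt), and $\epsilon$ in Theorem~\ref{fm} cannot be zero. All three schemes are built from the order estimator of Morvai and Weiss (2005b), and the first is an immediate consequence of their result.

\begin{theorem}\label{sharp}
For each of the following properties there is a scheme which has it.
\begin{itemize}
\item[(a)] Almost surely, it says $YES$ eventually for every chain, and $NO$ infinitely often for every other ergodic process.
\item[(b)] It says $YES$ eventually almost surely for every chain, and $\limsup_n e_n(\mu)=1$ for every $\alpha$-mixing process $\mu$ which is not a chain.
\item[(c)] It says $NO$ eventually almost surely for every ergodic process which is not a chain, and $\lim_n e_n(\nu)<1$ for every chain $\nu$.
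\end{itemize}
\end{theorem}

\section{Proofs}

When a process is replaced by a nearby chain, the scheme may answer $NO$ over a long range of sample sizes before it settles down. We therefore use $j$ chains at the $j$-th stage, with disjoint bad ranges, and average them. The average is not ergodic. However, the mean $\bar d$-distance between its components is multiplied by about $1-1/j$ at that stage, and $\prod_{j\ge2}(1-1/j)=0$. This makes the limit a $\bar d$-limit of chains. The synchronizing words below are borrowed from Morvai and Weiss (2005a), and the block by block coupling is a standard tool of Ornstein theory; see Shields (1996).

Let $T$ be the shift and $\cS$ the compact space of stationary binary laws, with the weak topology. Fix $\Gamma$, and note that $Q$ is closed under divisors and least common multiples. To keep track of phases we work in the convex set $\cP$ of laws which are $T^q$-invariant for some $q\in Q$. For $P\in\cP$, let $\bar P\in\cS$ be the average of the shifts of $P$, let $H(P)$ be the entropy rate of $\bar P$, and put
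$$
e_n(P)=e_n(\bar P),\qquad c_\lambda(P)=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\lambda^{-t}P(X_t=1)\quad(\lambda\in\Gamma).
$$
All these are affine in $P$. Let $\sigma(P)=(\bar P,(c_\lambda(P))_{\lambda\in\Gamma})$, a point in the product of $\cS$ with countably many closed unit discs. We metrize this compact space by $\sum_k2^{-k}|x_k-y_k|$, where the coordinates $x_k$ run through the word probabilities and the $c_\lambda$. Balls are convex.

For $P,P'\in\cP$ let $d_n(P,P')$ be the least expected fraction of disagreements in a coupling of the two laws of $X_1^n$. The sequence $nd_n$ has increments in $[0,1]$ and is superadditive along the multiples of a common period. So $d=\lim d_n$ exists. It is jointly convex, satisfies the triangle inequality, and $d(\bar P,\bar P')\le d(P,P')$. On $\cS$ it is Ornstein's distance $\bar d$, the minimum of $P(X_0\ne Y_0)$ over stationary joinings. Recall that $\bar d$ is weakly lower semicontinuous and that entropy is $\bar d$-continuous.

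Let $\cC\subset\cP$ be the set of laws obtained by conditioning a chain in $\cM_\Gamma$ on its cyclic class at time zero. Thus $\{\bar P:P\in\cC\}=\cM_\Gamma$. Call $F\in\cP$ {\it forgetful} if there is a constant $C$ with the following property. For all $b$ and $n$, and almost every past $X_{-\infty}^b$, the conditional law of $X_{b+1}^{b+n}$ can be coupled to its unconditional law with at most $C$ disagreements in expectation. Members of $\cC$ are forgetful, by Lemma~\ref{forget} in the Appendix.

\begin{lemma}\label{approx}
Let $S=\sum_{i=1}^rw_iP_i$ be a mixture of laws in $\cP$, let $\cF\subset\cP$ be a finite set of forgetful laws, and let $\theta>0$. There is $P\in\cC$ such that $\sigma(P)$ is within $\theta$ of $\sigma(S)$, $|H(P)-H(S)|\le\theta$, and
\begin{equation}\label{couple}
d(P,F)\le\sum_{i=1}^rw_i\,d(P_i,F)+\theta\qquad\mbox{for all }F\in\cF.
\end{equation}
If $\Gamma$ is infinite and the $P_i$ are point masses, then $P$ is a point mass.
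\end{lemma}

\pf{Proof}
If $\Gamma$ is finite, let $q=\max Q$. Otherwise choose $q\in Q$ so that the $P_i$ and the members of $\cF$ are $T^q$-invariant, and so that $\lambda^q=1$ for every $\lambda$ in a finite subset of $\Gamma$ large enough that the other coordinates $c_\lambda$ contribute less than $\theta/2$ to the metric. Let $L$ be a large multiple of $q$, taken in $Q$ if $\Gamma$ is infinite.

Split $\{1,\dots,L\}$ into consecutive intervals $I_1,\dots,I_r$ whose lengths are multiples of $q$, with $|I_i|=w_iL+O(1)$. Form a random word of length $L$ from independent {\it pieces}, the piece on $I_i$ having the law which $P_i$ has there. Put $s=\lfloor\sqrt L\rfloor$. Overwrite the first $s$ symbols by ones, and the symbols in positions $s+1,2s+1,\dots$ and $L$ by zeros. Call the result a {\it block}. Only $O(\sqrt L)$ symbols were overwritten.

If $\Gamma$ is infinite, $P$ is the law of independent blocks written on the intervals $[kL+1,(k+1)L]$. If $\Gamma$ is finite, append $0^q$ to each block independently with probability $1/2$. Then let $P$ be the $T^q$-invariant concatenation of independent blocks starting at positions congruent to $1$ modulo $q$.

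The word $1^s$ occurs exactly at the starts of blocks, and any $L+q+s$ consecutive symbols contain it. Given that a block starts at time $t$, the symbols from $t$ on are independent of those before $t$. Hence $\bar P$ is a chain. Its period is the greatest common divisor of the block lengths, namely $L$ or $q$, and $P$ is one of its cyclic conditionings. So $P\in\cC$. The assertion about point masses is clear.

Among windows of a fixed length, all but a fraction $o(1)$, as $L\to\infty$, lie inside a piece and avoid the overwritten positions. Pieces are placed in the correct phase modulo $q$. Therefore $\bar P\to\bar S$, and $c_\lambda(P)\to c_\lambda(S)$ whenever $\lambda^q=1$. A block has entropy $LH(S)+o(L)$, and $H(P)$ is this entropy divided by the mean block length. So $H(P)\to H(S)$.

To prove (\ref{couple}), condition on the positions of the blocks. We generate the pieces from left to right, together with a sequence $Y$ of law $F$. Suppose the next piece is of type $i$ and occupies the interval $J$. By forgetfulness, the conditional law of $Y$ on $J$, given its past, can be coupled to the law of the piece with at most
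$$
C+|I_i|\,d_{|I_i|}(P_i,F)=|I_i|\,d(P_i,F)+o(L)
$$
expected disagreements. Use this coupling. Outside the pieces, draw $Y$ from its conditional law given its past. The law of a piece, given everything generated earlier, is always the same, so the pieces are independent as required. Overwritten and appended symbols cost $O(\sqrt L)$ per block. This gives (\ref{couple}) for large $L$.
\done

The next lemma is the device which controls all sample sizes at once.

\begin{lemma}\label{stagger}
Let $\mu\in\cS$ satisfy $e_n(\mu)\le\alpha+\epsilon$ for all $n\ge N$. Let $\nu_1,\dots,\nu_m\in\cS$ be chosen in turn, with $\limsup_ne_n(\nu_i)\le\alpha$. If each $\nu_i$ lies in a sufficiently small neighbourhood of $\mu$, determined by the earlier choices, then
$$
e_n\Bigl(\frac1m\sum_{i=1}^m\nu_i\Bigr)\le\alpha+2\epsilon+\frac1m\qquad\mbox{for all }n\ge N.
$$
\end{lemma}

\pf{Proof}
Put $n_0=N$. Given $n_{i-1}$, the neighbourhood is the set of $\nu$ with $e_n(\nu)<e_n(\mu)+\epsilon$ for all $n\le n_{i-1}$. Once $\nu_i$ is chosen, take $n_i>n_{i-1}$ such that $e_n(\nu_i)\le\alpha+\epsilon$ for $n\ge n_i$. For a given $n\ge N$ we have $e_n(\nu_i)\le\alpha+2\epsilon$ unless $n_{i-1}<n<n_i$. The exception occurs for at most one $i$.
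\done

Let $G_j$ be the set of $\mu\in\cS$ such that for every word $w$ of length at most $j$, and each $x\in\{0,1\}$, there is a word $u$ with $\mu(uwx)>\frac23\mu(uw)$. A law in $\bigcap_jG_j$ gives positive probability to all words and has no memory word.

\begin{lemma}\label{memory}
The set $G_j$ is open. It contains every stationary law which has an atom at a periodic sequence in which all words of length $j+1$ occur. In particular it is dense.
\end{lemma}

\pf{Proof}
Openness is clear. Let $z$ be such a sequence, of period $p$, and shift it so that $z_{-\infty}^1$ ends with $wx$. Let $a_k$ and $b_k$ be the probabilities of the words $z_{-k}^0$ and $z_{-k}^1$. The word $z_{-k-p}^0$ begins with $z_{-k}^1$, so $a_{k+p}\le b_k\le a_k$. The $a_k$ decrease to a positive limit, and hence $b_k/a_k\to1$. Density follows because any law can be mixed with a small amount of a periodic law.
\done

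\pf{Proof of Theorem \ref{main}}
Below, a mixture always comes with a specified finite list of components and weights. For $S=\sum w_iP_i$ and $S'=\sum w'_kP'_k$ put
$$
\Delta(S,S')=\sum_{i,k}w_iw'_k\,d(P_i,P'_k)\ \ge\ d(S,S').
$$
Replacing $S$ by $(1-t)S+tR$ changes $\Delta(S,S')$ by at most $t$. Let $\beta$ be fair coin tossing and $\delta_0$ the point mass at the zero sequence. Both lie in $\cC$. List $\Gamma$ as $\lambda_1,\lambda_2,\dots$, with repetitions allowed.

We construct mixtures $S_j$ of members of $\cC$, increasing integers $N_j$, and open balls $V_j$ centred at $\sigma(S_j)$, such that
\begin{equation}\label{ind}
H(S_j)=h,\qquad e_n(S_j)\le\alpha+1/j\quad\mbox{for }n\ge N_j.
\end{equation}
If $h=0$, all components will be point masses. Start with $S_1=h\beta+(1-h)\delta_0$, $N_1=1$ and any $V_1$. Given $S_j$, $N_j$ and $V_j$, put $\eta=2^{-j}$ and proceed in three steps.

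\medskip\noindent
{\it Step 1: a small perturbation.}
Take a periodic sequence containing all words of length $j+1$, and let $R'$ be the uniform law on its orbit. If $\Gamma$ is finite, regard $R'$ as a single component. If $\Gamma$ is infinite, choose the period in $Q$ and regard $R'$ as a mixture of point masses. Let $R''$ be the point mass at the indicator sequence of $q\mathbb Z$, where $q$ is the order of $\lambda_j$. Put
$$
R=h\beta+\frac{1-h}2(R'+R'').
$$
Then $H(R)=h$. Also $c_{\lambda_j}(R)\neq0$. Indeed, this is clear if $\lambda_j=1$, and otherwise $c_{\lambda_j}$ vanishes at $\beta$ and $R'$ and equals $1/q$ at $R''$. Choose $0<t<\eta$ so that $\tilde S=(1-t)S_j+tR$ satisfies $\sigma(\tilde S)\in V_j$ and $c_{\lambda_j}(\tilde S)\ne0$. We have $H(\tilde S)=h$, and $e_n(\tilde S)\le\alpha+2/j$ for $n\ge N_j$. By Lemma~\ref{memory}, there is an open ball $O$ centred at $\sigma(\tilde S)$, with closure inside $V_j$, such that
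\begin{equation}\label{open}
\mu\in G_j\quad\mbox{and}\quad c_{\lambda_j}\ne0\qquad\mbox{for all $(\mu,c)$ in the closure of $O$.}
\end{equation}

\noindent
{\it Step 2: $j$ new chains.}
Choose $P^1,\dots,P^j\in\cC$ in turn by applying Lemma~\ref{approx} to $\tilde S$. When choosing $P^i$, let $\cF$ consist of $P^1,\dots,P^{i-1}$ and all components of $S_1,\dots,S_j$. Take the tolerance small enough for Lemma~\ref{stagger} to apply with $\epsilon=2/j$, and also below a bound $\theta\le\eta$ specified in Step 3. Then $S'=\frac1j\sum_iP^i$ satisfies $e_n(S')\le\alpha+5/j$ for $n\ge N_j$.

\medskip\noindent
{\it Step 3: restoring the entropy.}
If $h=0$, the $P^i$ are point masses and we put $S_{j+1}=S'$. If $h>0$, mix $S'$ with $\beta$ or with $\delta_0$ to obtain $S_{j+1}$ with entropy exactly $h$. The weight needed is at most $\theta/(h(1-h))$. We take $\theta$ so small that this weight is at most $\eta$ and that, in either case, $\sigma(S_{j+1})\in O$. This choice depends only on $h$, $\eta$ and $O$. Now
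$$
e_n(S_{j+1})\le\alpha+6/j\qquad\mbox{for all }n\ge N_j.
$$
The components of $S_{j+1}$ lie in $\cC$, so the hypothesis gives $N_{j+1}>N_j$ for which (\ref{ind}) holds. Finally, choose $V_{j+1}\subset O$ of radius less than $2^{-j}$ so that every $(\mu,c)$ in its closure satisfies
\begin{equation}\label{window}
e_n(\mu)\le\alpha+7/j\qquad\mbox{for }N_j\le n\le N_{j+1}.
\end{equation}

The closures of the $V_j$ decrease to a point $(\mu,c)$, and $\sigma(S_j)\to(\mu,c)$. Assertion (a) follows from (\ref{window}). Assertion (b) follows from (\ref{open}), which also shows that $c_\lambda\ne0$ for every $\lambda\in\Gamma$.

We next show that $\mu$ is a $\bar d$-limit of members of $\cM_\Gamma$. Put $D_j=\Delta(S_j,S_j)$. At stage $j$, inequality (\ref{couple}) gives
\begin{equation}\label{onestep}
d(P^i,F)\le\Delta(\tilde S,F)+\eta\le\Delta(S_j,F)+2\eta
\end{equation}
for each $F$ in the set $\cF$ used for $P^i$. Average over the components $F$ of $S_k$, where $k\le j$. We get $\Delta(P^i,S_k)\le\Delta(S_j,S_k)+2\eta$, and therefore
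\begin{equation}\label{drift}
\Delta(S_{j+1},S_k)\le\Delta(S_j,S_k)+3\cdot2^{-j}.
\end{equation}
For $l<i$, apply (\ref{onestep}) with $F=P^l$ and then use the bound just obtained for $\Delta(P^l,S_j)$. This gives
$$
d(P^i,P^l)\le\Delta(S_j,P^l)+2\eta\le D_j+4\eta.
$$
The diagonal terms of $\Delta(S',S')$ vanish and have total weight $1/j$. Hence
$$
D_{j+1}\le(1-1/j)(D_j+4\eta)+2\eta,
$$
so that $jD_{j+1}\le(j-1)D_j+6j2^{-j}$. Summing, $D_{j+1}\le12/j$.

Write $S_k=\sum w_iP_i$. By lower semicontinuity, convexity and (\ref{drift}),
$$
\sum_iw_i\,\bar d(\mu,\bar P_i)\le\liminf_{j\to\infty}\Delta(S_j,S_k)\le D_k+6\cdot2^{-k}.
$$
The right side tends to zero as $k\to\infty$. Thus $\mu$ is a $\bar d$-limit of members of $\cM_\Gamma$. Also $\bar d(\mu,\bar S_k)\to0$, so $H(\mu)=h$. By Lemma~\ref{closure} in the Appendix, $\mu$ is ergodic and isomorphic to $B_h\times K_{\Gamma'}$ for a subgroup $\Gamma'$ of $\Gamma$.

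It remains to show that every $\lambda\in\Gamma$ is an eigenvalue of $\mu$. Put $A_n=\frac1n\sum_{t=1}^n\lambda^{-t}X_t$. If $P$ is $T^q$-invariant and $\lambda^q=1$, then
$$
E_{\bar P}|A_n|=\frac1q\sum_{i=1}^qE_P\Bigl|\frac1n\sum_{t=1}^n\lambda^{-(t+i)}X_{t+i}\Bigr|\ge|c_\lambda(P)|.
$$
Take $P=S_j$ and let $j\to\infty$. We obtain $E_\mu|A_n|\ge|c_\lambda|>0$ for every $n$. By the mean ergodic theorem, $A_n$ converges in $L^2(\mu)$ to a nonzero eigenfunction with eigenvalue $\lambda$. So $\Gamma'=\Gamma$, which proves (c).
\done

We need two more pieces of notation. For a word $w$, let $\pi(w)$ be the stationary law of the periodic sequence $\dots www\dots$. It is a chain. Let $\chi_n=\chi_n(X_1^n)$ be the estimator of Morvai and Weiss (2005b). Their theorem states that, almost surely, $\chi_n$ eventually equals the order if the process is a chain, and $\chi_n\to\infty$ for every other ergodic process.

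\pf{Proof of Theorem \ref{converse}}
By Lemma~\ref{closure}, the $\bar d$-distance $\gamma$ from $\zeta$ to $\cM_\Gamma$ is positive. A {\it finite code} is a map of binary sequences of the form $\phi(x)_t=f(x_{t-a}^t)$. For $P\in\cC$ the image $\phi P$ is forgetful, by Lemma~\ref{forget}. Lemma~\ref{approx}, with $S=\phi P$ and $\cF=\{\phi P\}$, shows that $\phi\bar P$ is a $\bar d$-limit of members of $\cM_\Gamma$. Hence
\begin{equation}\label{far}
\bar d(\phi\nu,\zeta)\ge\gamma\qquad\mbox{for all }\nu\in\cM_\Gamma\mbox{ and all finite codes }\phi.
\end{equation}

If $Z$ has law $\zeta$, then $\pi(Z_1^n)\to\zeta$ almost surely. Fix a metric on $\cS$. By the Borel--Cantelli lemma, if $\epsilon_n\to0$ slowly enough, then almost surely $Z_1^n$ eventually belongs to the set ${\cal T}_n$ of words $z$ of length $n$ with $\pi(z)$ within $\epsilon_n$ of $\zeta$.

Say that $x_1^n$ passes the {\it $\phi$-test} if $\phi(x)_{a+1}^n$ differs from some word of ${\cal T}_{n-a}$ in a fraction at most $\gamma/2$ of its positions. Suppose a sequence generic for $\nu\in\cM_\Gamma$ passed infinitely often. Lower semicontinuity would give $\bar d(\phi\nu,\zeta)\le\gamma/2$, contrary to (\ref{far}). So members of $\cM_\Gamma$ eventually fail each $\phi$-test, almost surely.

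Now let $X$ be ergodic with a factor $Z$ of law $\zeta$. After composing the factor map with a shift, we can find a finite code with $P(\phi(X)_0\ne Z_0)<\gamma/2$. By the ergodic theorem, $X$ eventually passes this $\phi$-test almost surely. In particular its law is not in $\cM_\Gamma$.

For $k\ge1$, say that $x_1^n$ passes the {\it $k$-test} if $\chi_n\le k$ and the words of length $k+1$ occurring in $x_1^n$ are exactly those of positive probability for some member of $\cM_\Gamma$ of order at most $k$. For a chain of order at most $k$, this set of words determines the period. So, almost surely, each member of $\cM_\Gamma$ eventually passes some $k$-test, and every other ergodic process eventually fails each $k$-test.

We combine the tests by the usual enumeration argument; compare Dembo and Peres (1994). List all pairs consisting of a test and an integer $N$. A pair is {\it alive} at time $n$ if its test was passed at all times in $[N,n]$. Answer $YES$ if the first pair alive contains a $k$-test, and $NO$ otherwise. For each process in the statement, almost surely some pair of the correct kind lives forever, while each pair of the wrong kind dies. Thus the answer is eventually correct.
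\done

\pf{Proof of Theorem \ref{fm}}
(a) We construct sets $W_j$ of $j+1$ words of a common even length $L_j$, with distinct laws $\pi(w)$. Let $S_j$ be the average of these laws. We also choose increasing $N_j$ with $e_n(S_j)\le1/j$ for $n\ge N_j$, and balls $V_j\subset\cS$ centred at $S_j$. Start with $W_1=\{00,11\}$.

Given $W_j=\{w_0,\dots,w_j\}$, put $u_a=w_0^aw_1^a\cdots w_j^a$. Then $\pi(u_a)\to S_j$ as $a\to\infty$. Since $S_j$ is not ergodic, the least periods of the $\pi(u_a)$ tend to infinity. By Lemma~\ref{stagger} we can choose $j+2$ distinct laws $\pi(u_a)\in V_j$, with least periods exceeding $(j+1)^3$, whose average $S_{j+1}$ satisfies $e_n(S_{j+1})\le3/j$ for $n\ge N_j$. Repeat the chosen words to bring them to a common even length $L_{j+1}>L_j$, at least twice each of these periods. This defines $W_{j+1}$.

Every word of length $L_{j+1}/2$ has $S_{j+1}$-probability less than $(j+1)^{-3}$. Choose $N_{j+1}$, and then a ball $V_{j+1}$ of radius less than $2^{-j}$ with closure inside $V_j$. Take it so small that on its closure this bound on words persists and $e_n\le4/j$ for $N_j\le n\le N_{j+1}$. The limit $\mu$ of the $S_j$ is then accepted, and it has no atoms.

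For each $j$, the law $\mu$ is carried by the closed set $\Sigma_j$ of concatenations of words from $W_j$. Any stationary law on $\Sigma_j$ gives a word $u$ a probability within $|u|/L_j$ of a convex combination of the numbers $\pi(w)(u)$, $w\in W_j$. These $\pi(w)$ lie in $V_{j-1}$. So $\mu$ is the only stationary law on $\bigcap_j\Sigma_j$, and it is ergodic.

Let $p(n)$ be the number of words of length $n$ with positive $\mu$-probability. Then $p(L_j)\le(j+1)^2L_j$. Hence $p(n+1)-p(n)\le2(j+1)^2$ for some $n\in[L_j/2,L_j)$. This difference counts the words of length $n$ with two possible continuations, so for $j\ge2$ their total probability is at most $2(j+1)^2j^{-3}$. The other possible words of length $n$ determine the next symbol, and so are memory words. Letting $j\to\infty$ shows that $\mu$ is finitarily Markovian with zero entropy. A chain of zero entropy is periodic, so $\mu$ is not a chain.

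\medskip\noindent
(b) For a word $v$ of length $\ell-1\ge0$, let $\Sigma(v)$ be the set of sequences $\dots v\,y_{-1}\,v\,y_0\,v\,y_1\dots$, in any phase. Let $\tau_v(\nu)$ be the stationary law on $\Sigma(v)$ obtained when $y$ has law $\nu\in\cS$. The map $\tau_v$ is continuous and preserves ergodicity. Call $v$ {\it synchronizing} if each sequence in $\Sigma(v)$ has this form in only one phase modulo $\ell$. By compactness, the phase can then be read from any sufficiently long window, and $\tau_v(\cS)$ is the set of all stationary laws on $\Sigma(v)$. We use three facts.

First, if $v$ and $v'=v'_1\cdots v'_m$ are synchronizing, so is $v*v'=v\,v'_1\,v\cdots v\,v'_m\,v$, and $\tau_{v*v'}=\tau_v\circ\tau_{v'}$.

Second, every nonempty open subset of $\cS$ contains $\tau_v(\cS)$ for some nonempty synchronizing $v$. Indeed, the ergodic laws are dense, by Lemma~\ref{approx}. Take a long typical word of an ergodic law in the open set, overwrite it as in that lemma, and put a zero in front.

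Third, if $v$ is synchronizing and $\nu$ has no memory word, then $\tau_v(\nu)$ is not finitarily Markovian. For with probability $1/\ell$ the past ends with $\dots y_{-2}\,v\,y_{-1}\,v$, and the next symbol is $y_0$. If a suffix of this past were a memory word, all longer suffixes would be memory words too. A long one identifies the phase, and its $y$-symbols would form a memory word for $\nu$.

The ergodic laws form a dense $G_\delta$ in $\cS$. By Lemma~\ref{memory}, so do the ergodic laws in $\bigcap_kG_k$. Let $v_0$ be the empty word, and suppose that a synchronizing $v_{j-1}$ has been chosen. By (B) and the third fact, the closed sets
$$
\{\nu\in\cS:\ e_n(\tau_{v_{j-1}}(\nu))\ge1-1/j\mbox{ for all }n\ge N\},\qquad N\ge1,
$$
cover this dense $G_\delta$. By Baire's theorem one of them, say for $N=N_j$, has an interior point. It therefore contains $\tau_{v'}(\cS)$ for a nonempty synchronizing $v'$. Put $v_j=v_{j-1}*v'$ and $\ell_j=|v_j|+1\ge2^j$.

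Every stationary law on $\Sigma(v_j)$ has $e_n\ge1-1/j$ for $n\ge N_j$. This applies to the chain $\pi(v_j0)$, and gives the second assertion. The compact invariant sets $\Sigma(v_j)$ decrease. Any ergodic law $\mu$ on their intersection is rejected. With probability at least $1-1/\ell_j$ a finite suffix of the past determines the next symbol, so $\mu$ is finitarily Markovian. It has all the eigenvalues $e^{2\pi i/\ell_j}$, so it is not a chain.
\done

\pf{Proof of Theorem \ref{sharp}}
(a) Answer $NO$ exactly when $\chi_n\ne\chi_{n-1}$.

\medskip\noindent
(b) Given $n\ge6$, let $m$ be the largest integer with $m^2+m\le n$. For $l\in\{m-1,m\}$ let $F_l(k)$ be the fraction of indices $0\le i<m^2$ with $\chi_l(X_{i+1}^{i+l})\le k$. Answer $NO$ exactly when some $k$ satisfies
$$
F_{m-1}(k)\ge1/3\quad\mbox{and}\quad F_m(k)\le2/3.
$$
For a chain of order $r$, choose $M$ so that the event $\{\chi_l=r\mbox{ for all }l\ge M\}$ has probability greater than $3/4$. By the ergodic theorem, almost surely for large $m$ more than $2/3$ of the first $m^2$ shifts of $X$ lie in this event. Then $F_{m-1}(k)<1/3$ for $k<r$, and $F_m(k)>2/3$ for $k\ge r$. So the answer is $YES$.

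Let $\mu$ be $\alpha$-mixing, with coefficients $a(m)\to0$, and not a chain. Given $m_0$, choose $k$ with $\mu(\chi_{m_0}\le k)\ge1/2$. Since $\chi_m\to\infty$, there is $m>m_0$ with
$$
\mu(\chi_{m-1}\le k)\ge1/2>\mu(\chi_m\le k).
$$
These two probabilities are the means of $F_{m-1}(k)$ and $F_m(k)$. Both variances are at most $(4m+1)/m^2+a(m)$. By Chebyshev's inequality, $e_{m^2+m}(\mu)\to1$ along such $m$.

\medskip\noindent
(c) Put $k=\min(\chi_n,\lfloor n/2\rfloor)$. Answer $YES$ exactly when $X_1^k$ is lexicographically least among the words $X_{i+1}^{i+k}$, $0\le i\le n/2$. For a chain of order $r$, the answer is eventually $YES$ if and only if $X_1^r$ is the least word of length $r$ with positive probability. This event has positive probability.

An ergodic process which is not a chain is not periodic, so the law of $X_1^\infty$ has no atoms. Almost surely $X_1^\infty$ is not the least point of its support. Then for some $k_0$ a word smaller than $X_1^{k_0}$ has positive probability, and almost surely occurs in $X_1^\infty$. Since $\chi_n\to\infty$, the answer is eventually $NO$.
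\done

\section{Appendix}

Two standard facts were used above. We record them in the form needed.

\begin{lemma}\label{forget}
Every $P\in\cC$ is forgetful, and so is its image under a finite code.
\end{lemma}

\pf{Proof}
Regard $\bar P$ as an irreducible first order chain on words of a fixed length. Condition $X$ on its past up to time $b$, and take an independent copy $X'$ with law $P$. At time $b$ the two states are in the same cyclic class. They therefore meet after a time whose expectation is bounded, uniformly in $b$ and the past. Let them move together from then on. This proves that $P$ is forgetful.

For a code $\phi(x)_t=f(x_{t-a}^t)$, the coded sequences agree from $a$ steps after the meeting time. The coded past is a function of the original past, so the bound survives averaging over the pasts with a given image.
\done

\begin{lemma}\label{closure}
A $\bar d$-limit $\mu$ of members of $\cM_\Gamma$ is ergodic, and is isomorphic to $B_{H(\mu)}\times K_{\Gamma'}$ for some subgroup $\Gamma'$ of $\Gamma$.
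\end{lemma}

\pf{Proof}
We use the theorem of Rudolph and Schwarz (1977): a $\bar d$-limit of ergodic finite order Markov chains on a finite alphabet is isomorphic to the direct product of a Bernoulli shift and an ergodic transformation with rational pure point spectrum, where either factor may be trivial. By the isomorphism theorems of Ornstein (1970) and of Halmos and von Neumann (1942), $\mu$ is isomorphic to $B_{H(\mu)}\times K_{\Gamma'}$, where $\Gamma'$ is its group of eigenvalues.

Let $\lambda\in\Gamma'$ have an eigenfunction $F$ with $|F|=1$. Choose $f$, depending on finitely many coordinates, with $E_\mu|F-f|<1/4$. If $\nu\in\cM_\Gamma$ is close enough to $\mu$ in $\bar d$, there is a stationary joining $(X,Y)$ of $\mu$ and $\nu$ with $E|F(X)-f(Y)|<1/2$. Then
$$
E|f(Y)|>1/2\qquad\mbox{and}\qquad E\bigl|E(F(X)\mid Y)-f(Y)\bigr|<1/2.
$$
So $E(F(X)\mid Y)$ is a nonzero eigenfunction of $\nu$ with eigenvalue $\lambda$. The eigenvalues of a chain of period $p$ are the $p$-th roots of unity. Hence $\lambda\in\Gamma$.
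\done

\end{document}
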